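\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}

\begin{abstract}
In this paper we prove that a smooth complete intersection of divisors $D_1,\dots,D_k$ in a product of projective spaces $P$, with $-K_P-\sum D_j$ ample, is rational as soon as its cohomology is of Hodge--Tate type. This establishes Orlov's rationality conjecture for these Fano varieties, together with its analogue for quantum cohomology. We also show that ``ample'' cannot be replaced by ``nef''.
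\end{abstract}

\title{Rationality of Hodge--Tate Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

\subsection{}

Orlov conjectured that a smooth projective complex variety whose derived category has a full exceptional collection is rational. Lin, Zhang and Zhang (\cite{LZZ}) have recently found counterexamples of dimension four, one of which is weak Fano. They conjecture that the statement remains true for Fano varieties (\cite[Conjecture 1.9]{LZZ}), and they ask whether a Fano variety with generically semisimple big quantum cohomology is rational (\cite[Question 1.12(a)]{LZZ}). Each of these two hypotheses forces the variety to be \emph{Hodge--Tate}, \emph{i.e.} to satisfy $h^{p,q}=0$ for $p\neq q$.

Here we answer both questions positively for Fano complete intersections in products of projective spaces. Let
\[ X\subset \PP^{n_1}\times\cdots\times\PP^{n_m} \]
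be a smooth complete intersection of divisors of multidegrees $(d_{j1},\dots,d_{jm})$, $1\le j\le k$, and assume that
\[ d_{1v}+\cdots+d_{kv}\le n_v \qquad\text{for all } v. \leqno(*) \]
We prove that \emph{if $X$ is Hodge--Tate, then $X$ is rational} (Theorem \ref{thm:main}). The dimension and the number of factors are arbitrary, and the divisors need not be ample.

This statement is optimal with respect to $(*)$. The very general complete intersection of multidegrees
\[ (1,2,0,0),\qquad (1,0,2,0),\qquad (1,0,0,2) \]
in $(\PP^2)^4$ violates only one of these inequalities, and only by one. It is Hodge--Tate and weak Fano, but it is not stably rational (Theorem \ref{thm:fivefold}).

\subsection{}

The paper is organized as follows. Section 1 describes two situations where forgetting one factor reduces the rationality of $X$ to that of a smaller complete intersection. In section 2 we give a combinatorial criterion for $X$ not to be Hodge--Tate. In section 3 we show that, in a connected system of equations, this criterion applies whenever no factor can be forgotten. Section 4 contains the applications and the example.

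Since the divisors are only nef, the Lefschetz theorem is not available, and the non-ambient cohomology of $X$ can occur in many degrees. We do not compute it. Instead we use the Cayley trick, which trades the equations $f_j$ for the single function $\sum p_jf_j$, linear in new variables $p_j$. We look for linearly independent monomials of this function whose product is a square involving all the variables. If there are fewer of them than the dimension allows, they produce a non-zero Hodge number off the diagonal (subsection \ref{ss:criterion}). Such families are built from three basic ones by three elementary moves. One of the moves is the Cayley trick again, with coordinates of one of the factors in the role of the $p_j$.

\subsection{}

For a single projective space the theorem follows from the classical list of complete intersections of Hodge level zero (\cite{Ra}). The evidence given in \cite{LZZ} concerns Fano varieties of dimension at most three and certain classes of Fano fourfolds, and it relies on classification.

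Our criterion rests on the work of Danilov--Khovanskii and Borisov--Mavlyutov (\cite{DK}, \cite{BM}), and on the subdivision formula of Katz--Stapledon (\cite{KS1}). The idea of bounding a local $h^*$-polynomial from below by means of a subpolytope is taken from \cite{KS1} and \cite{BKN}. Subdivisions of Newton polytopes have been applied to rationality problems by Nicaise and Ottem (\cite{NO}), in order to prove stable irrationality. For the example of section 4 we use Schreieder's version of the specialization method (\cite{Sc}). The Brauer class which appears there, and the way we check that it is unramified, are modelled on \cite{AM} and \cite{HPT}.

\subsection{}

Let us stress that we do not settle the conjecture of \cite{LZZ} for arbitrary Fano varieties. We do not treat other toric ambient spaces, nor complete intersections which happen to be Fano although $(*)$ fails. Also, the example of section 4 concerns only the Hodge--Tate condition: we do not claim that it has a full exceptional collection.

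\section{Generalities on complete intersections}

In this section we fix our terminology and carry out the geometric part of the argument. All varieties are defined over $\C$, unless another field is specified.

\subsection{Definitions}

It will be convenient to count homogeneous coordinates rather than dimensions.

\begin{defin}
A \emph{system} $\calS$ consists of a finite set $V$ of \emph{factors}, a finite set $J$ of \emph{equations}, integers $r_v\ge 1$ for $v\in V$, and non-zero multidegrees $d_j=(d_{jv})_{v\in V}\in\Z_{\ge0}^V$ for $j\in J$. It is \emph{Fano} if
\[ r_v>\sum_{j\in J}d_{jv}\qquad\text{for all } v\in V. \]
\end{defin}

We set $P=\prod_v\PP^{r_v-1}$. A \emph{member} of $\calS$ is the zero scheme in $P$ of a section $(f_j)$ of $\bigoplus_j\calO(d_j)$. By a \emph{smooth member} we mean one which is smooth of codimension $|J|$. The general member is smooth, by Bertini's theorem.

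The \emph{total degree} of the equation $j$ is $|d_j|=\sum_v d_{jv}$. We say that $j$ \emph{involves} $v$ if $d_{jv}>0$. An equation which involves only $v$ is called a \emph{hyperplane on $v$} if it has degree $1$, and a \emph{quadric on $v$} if it has degree $2$. The system is \emph{connected} if the graph on $V$, in which two factors are adjacent when some equation involves both, is connected.

\begin{lem}\label{lem:members}
Let $\calS$ be a Fano system.

{\rm (i)} Every member is non-empty, and every smooth member is connected.

{\rm (ii)} All smooth members have the same Hodge numbers. If the general member is rational, then every smooth member is rational.
\end{lem}

\begin{proof}
Let $I\subset J$ be non-empty. Some coordinate of $\sum_{j\in I}d_j$, say the $v$-th one, lies between $1$ and $r_v-1$. By the K\"unneth formula, $\calO(-\sum_{j\in I}d_j)$ has no cohomology. Hence the Koszul complex of any section has hypercohomology $\C$, in degree $0$. In particular it is not exact, so the zero scheme is non-empty. For a smooth member $X$ this complex resolves $\calO_X$, so that $H^0(X,\calO_X)=\C$.

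The smooth members form a smooth projective family over an open subset of a vector space, so their Hodge numbers are constant. By the specialization theorem of Kontsevich and Tschinkel (\cite{KT}), in such a family the points with rational fiber form a countable union of closed subsets. The last claim follows.
\end{proof}

We will say that a Fano system is \emph{Hodge--Tate}, respectively \emph{rational}, if its smooth members are.

\subsection{Subsystems}

For $W\subset V$, let $\calS_W$ be the system formed by the factors in $W$ and by the equations which involve only factors in $W$. If $\calS$ is Fano, so is $\calS_W$. A general member $X$ of $\calS$ projects to a general member $X_W$ of $\calS_W$.

\begin{lem}\label{lem:sub}
Let $\calS$ be a Fano system. The projection $X\to X_W$ is surjective. If $\calS$ is Hodge--Tate, then so is $\calS_W$.
\end{lem}

\begin{proof}
The fibers of the projection are members of a Fano system with set of factors $V\smallsetminus W$, hence they are non-empty by Lemma \ref{lem:members}. A surjective morphism of smooth connected projective varieties induces an injection of rational Hodge structures.
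\end{proof}

\subsection{Removable factors}

\begin{defin}
A factor $v$ is \emph{removable} if one of the following conditions holds:
\begin{enumerate}
\item[(a)] $d_{jv}\le1$ for all $j$;
\item[(b)] one of the equations is a quadric on $v$, and $\sum_j d_{jv}\le 3$.
\end{enumerate}
\end{defin}

\begin{lem}\label{lem:remove}
Let $\calS$ be a Fano system, let $v$ be a removable factor, and set $W=V\smallsetminus\{v\}$. If $\calS_W$ is rational, then so is $\calS$.
\end{lem}

\begin{proof}
Let $X$ be a general member, and let $F=\C(X_W)$. The generic fiber $G$ of $X\to X_W$ is the subscheme of $\PP^{r_v-1}_F$ defined by the equations which involve $v$. It is smooth, and its codimension is the number of these equations. It suffices to show that $G$ is rational over $F$.

In case (a), $G$ is a linear subspace. In case (b), let $Q\subset\PP^{r_v-1}$ be the given quadric. It is smooth and defined over $\C$. If no other equation involves $v$, then $G=Q_F$ and $r_v\ge3$, so that $G$ is rational. Otherwise $r_v\ge4$, and $G$ is the intersection of $Q_F$ with one hyperplane defined over $F$. As $Q$ contains a line defined over $\C$, and this line meets the hyperplane, $G$ has an $F$-point. A smooth quadric of positive dimension with a rational point is rational.
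\end{proof}

\section{Even families of monomials}

In this section we prove our criterion, and we construct the families of monomials to which it will be applied. Systems are not assumed to be Fano, except in subsection \ref{ss:criterion}.

\subsection{Notation and definitions}

The \emph{variables} of a system $\calS$ are the homogeneous coordinates $z_{v,1},\dots,z_{v,r_v}$ of the factors, together with one more variable $p_j$ for each equation. A \emph{monomial of $\calS$} is the product of some $p_j$ with a monomial of multidegree $d_j$ in the coordinates.

The exponent vectors of these monomials lie in the lattice $\Lambda$ of integral vectors $(m_j;a_{v,i})$ such that
\[ \sum_i a_{v,i}=\sum_j m_jd_{jv}\qquad\text{for all } v\in V. \]
This lattice has rank
\[ \rho(\calS)=|J|+\sum_{v\in V}(r_v-1). \]
The \emph{degree} of a vector is $\sum_j m_j$. We say that monomials are \emph{independent} if their exponent vectors are linearly independent.

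\begin{defin}
An \emph{even family} for $\calS$ is a set $A$ of independent monomials of $\calS$ such that every variable occurs in $\prod_{a\in A}a$ with a positive even exponent. Its \emph{defect} is $\rho(\calS)-|A|\ge0$.
\end{defin}

We denote by $A_j$ the set of elements of $A$ which are divisible by $p_j$. Its cardinality is positive and even.

\subsection{Reminder on local $h^*$-polynomials}\label{ss:reminder}

Let $\Pi$ be a lattice polytope of dimension $D\ge2$, and let $l^*(\Pi;t)$ be its local $h^*$-polynomial (called the $\widetilde S$-polynomial in \cite{BM}). We only need the following two facts.

First, let $Z$ be the hypersurface defined in a $D$-dimensional torus by a general Laurent polynomial with Newton polytope $\Pi$. Then the coefficient of $t^{p+1}$ in $l^*(\Pi;t)$ is the dimension of the component of type $(p,D-1-p)$ of
\begin{equation}\label{eq:pure}
\mathrm{Gr}^W_{D-1}H^{D-1}_c(Z,\C),
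\end{equation}
see \cite{DK}, \cite{BM}, \cite{KS2}.

Second, let $\mathcal T$ be a regular lattice triangulation of $\Pi$. By \cite[\S\S6--7]{KS1} we have
\begin{equation}\label{eq:KS}
l^*(\Pi;t)=\sum_{\sigma\in\mathcal T}l^*(\sigma;t)\cdot l_\Pi(\mathrm{lk}_{\mathcal T}\,\sigma;t),
\end{equation}
where the sum includes the empty simplex, and all the polynomials have non-negative coefficients. If $\sigma$ is not contained in the boundary of $\Pi$, then $l_\Pi(\mathrm{lk}_{\mathcal T}\,\sigma;t)$ is the $h$-polynomial of the link of $\sigma$, hence has constant term $1$. Finally, if $\sigma$ has vertices $a_1,\dots,a_s$, placed in degree $1$, then the coefficient of $t^m$ in $l^*(\sigma;t)$ is the number of lattice points of degree $m$ of the form $\sum\lambda_ia_i$ with $0<\lambda_i<1$ for all $i$.

\subsection{The criterion}\label{ss:criterion}

\begin{prop}\label{prop:criterion}
A Fano system which admits an even family of positive defect is not Hodge--Tate.
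\end{prop}

\begin{proof}
Let $A$ be such a family. Set $\rho=\rho(\calS)$ and $k=|J|$. We have $\rho>|A|\ge2$.

\emph{First step: the Cayley polytope.} Let $\Pi$ be the set of vectors of degree $1$ in $\Lambda\otimes\mathbb R$ whose coordinates are all non-negative. This is the convex hull of the exponent vectors of the monomials of $\calS$. Consider
\[ u=\frac12\sum_{a\in A}a, \]
where we identify monomials with their exponent vectors. By assumption $u$ belongs to $\Lambda$, and all its coordinates are positive. Hence $\Pi$ has dimension $\rho-1$, and the simplex $\sigma$ spanned by $A$ is not contained in its boundary.

There is a regular lattice triangulation of $\Pi$ which contains $\sigma$: give height $0$ to the points of $A$, and generic positive heights to the vertices of $\Pi$ outside $A$. The point $u$ contributes $t^{|A|/2}$ to $l^*(\sigma;t)$. By \eqref{eq:KS}, the coefficient of $t^{|A|/2}$ in $l^*(\Pi;t)$ is therefore non-zero.

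\emph{Second step: the Cayley hypersurface.} Let $X$ be a general member, with equations $f_j$. Consider the toric $\PP^{k-1}$-bundle over $P$ with fiber coordinates $p_j$, and in it the hypersurface
\[ Y=\Big\{\sum_j p_jf_j=0\Big\}. \]
It is smooth because $X$ is. The fibers of $Y\to P$ are linear spaces, of dimension $k-1$ over $X$ and $k-2$ elsewhere. The Hodge--Deligne polynomials thus satisfy
\[ E(Y;x,y)=E(P;x,y)\sum_{i=0}^{k-2}(xy)^i+(xy)^{k-1}E(X;x,y). \]
So it suffices to show that $Y$ is not Hodge--Tate.

The intersection $Z$ of $Y$ with the open torus is defined by a general Laurent polynomial with Newton polytope $\Pi$. As $Y\smallsetminus Z$ is projective, $H^{\rho-3}(Y\smallsetminus Z)$ has weights at most $\rho-3$. Hence the Hodge structure \eqref{eq:pure}, with $D=\rho-1$, embeds in $H^{\rho-2}(Y)$. By the first step we obtain
\[ h^{p,q}(Y)\ne0\qquad\text{for } p=\frac{|A|}2-1,\quad q=\rho-2-p. \]
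Here $q-p=\rho-|A|$ is the defect of $A$, which is positive.
\end{proof}

\subsection{Three moves}

\begin{lem}\label{lem:moves}
Assume that $\calS$ admits an even family of defect $\delta$. Let $u$ be a factor, and let $\epsilon\in\{0,1\}$. Each of the following operations produces a system which admits an even family with the indicated defect.
\begin{enumerate}
\item[(H)] Add a hyperplane on $u$, and increase $r_u$ by $1$. The defect is $\delta$.
\item[(M)] Increase one of the degrees $d_{ju}$ by $1$, and increase $r_u$ by $\epsilon$. The defect is $\delta+\epsilon$.
\item[(C)] Replace two equations $j,j'$ having the same multidegree by a single one, whose degree in $u$ is larger by $1$ and whose other degrees are unchanged, and increase $r_u$ by $1+\epsilon$. The defect is $\delta+\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be the given family.

\emph{Case of {\rm (H)}.} Let $z'$ be the new coordinate and $p$ the variable of the new equation. Choose $a\in A$ divisible by a coordinate $z$ of $u$, and replace it by the three monomials
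\[ az'/z,\qquad pz,\qquad pz'. \]
The product of the family is multiplied by $(pz')^2$. The span of the new exponent vectors contains all those of $A$, and it contains those of $pz$ and $pz'$, which are independent modulo the old variables. Hence the new family is independent. Both $\rho$ and $|A|$ have increased by $2$.

\emph{Case of {\rm (M)}.} Let $x$ be an old coordinate of $u$ if $\epsilon=0$, and the new one if $\epsilon=1$. Multiply each element of $A_j$ by $x$. As $|A_j|$ is positive and even, the condition on exponents still holds. The exponent vectors are transformed by an injective linear map, so they remain independent. The cardinality is unchanged, and $\rho$ has increased by $\epsilon$.

\emph{Case of {\rm (C)}.} Let $x$ be a new coordinate of $u$. Let $x'$ be an old coordinate of $u$ if $\epsilon=0$, and the second new one if $\epsilon=1$. Denoting by $p$ the variable of the new equation, we make the substitution
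\[ p_j\mapsto px,\qquad p_{j'}\mapsto px'. \]
The condition on exponents holds because $|A_j|$ and $|A_{j'}|$ are positive and even. The induced linear map on exponent vectors is injective, since the exponents of $x$ and $p$ determine those of $p_j$ and $p_{j'}$. Again the cardinality is unchanged, and $\rho$ has increased by $(1+\epsilon)-1$.
\end{proof}

\subsection{Three basic systems}

\begin{lem}\label{lem:basic}
The following systems admit even families:
\begin{enumerate}
\item[(i)] one factor with $r\ge2$ even, and one quadric;
\item[(ii)] one factor with $r\ge3$, and two quadrics;
\item[(iii)] at least two factors, all with $r_v\ge3$, and one equation, of degree $2$ in each factor.
\end{enumerate}
In case {\rm (iii)} there is an even family of positive defect.
\end{lem}

\begin{proof}
In case (i) take $pz_1^2,\dots,pz_r^2$. In case (ii) take
\[ pz_1^2,\quad pz_2^2,\quad p'z_3^2,\ \dots,\ p'z_r^2, \]
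and add $p'z_2^2$ if $r$ is odd. These monomials are independent, as one sees by looking first at the variables $z_i$ with $i\neq2$.

In case (iii) we have $\rho=N+1$, where $N=\sum_v(r_v-1)$. Set $b=p\prod_vz_{v,1}^2$, and consider the $N$ monomials
\[ b_{v,i}=b\cdot(z_{v,i}/z_{v,1})^2,\qquad 2\le i\le r_v. \]
If $N$ is odd, choose two factors $v\neq w$, and replace $b_{v,2}$ and $b_{w,2}$ by the single monomial $b_{v,2}b_{w,2}/b$. In both cases we obtain an even number of monomials, at most $N$. Each of them contains a variable which occurs in no other, so they are independent. All coordinates occur with even exponents, and all of them do occur, since $z_{v,1}$ divides $b_{w,3}$ for any $w\ne v$.
\end{proof}

Let us also observe that, in a disjoint union of systems, a union of even families is an even family, and the defects add up.

\section{Rationality}

In this section we prove the main theorem. In subsections \ref{ss:slots} and \ref{ss:existence} we fix a Fano system $\calS$ satisfying the following assumption:
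\[ \begin{array}{c}\calS\text{ is connected, it has at least two factors, no factor is removable,}\\ \text{and all equations have total degree at least }2.\end{array}\leqno(**) \]

\subsection{Slots}\label{ss:slots}

For each pair $(j,v)$ we introduce $d_{jv}$ symbols, which we call \emph{slots}. We say that they \emph{belong to} $j$ and \emph{lie on} $v$. The Fano condition says that $r_v$ is larger than the number of slots lying on $v$.

As no factor is removable, we can choose for each $v$ an equation $j(v)$ with $d_{j(v)v}\ge2$. We also choose two slots which belong to $j(v)$ and lie on $v$, and we call them \emph{core} slots. The factor $v$ is said to be
\begin{itemize}
\item \emph{shared} if $j(v)=j(w)$ for some $w\ne v$;
\item \emph{short} if $j(v)$ is a quadric on $v$;
\item \emph{long} if it is neither shared nor short.
\end{itemize}
These three cases are mutually exclusive. Since a short factor is not removable, at least two non-core slots lie on it.

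The equations which are not of the form $j(v)$ are called \emph{links}. In each link we are going to choose one slot, called its \emph{foot}. A slot which is neither a core slot nor a foot will be called \emph{free}.

\begin{lem}\label{lem:feet}
The feet can be chosen in such a way that a free slot lies on each short factor.
\end{lem}

\begin{proof}
In each link, choose two slots and join them by an edge. On each short factor, choose two non-core slots and join them by an edge. The resulting graph is a union of two matchings, so it is bipartite. Color its vertices black and white accordingly, and take as the foot of each link the black end of its edge. The white end of the edge attached to a short factor is then free.
\end{proof}

We fix such a choice. Let $f_v$ be the number of feet lying on $v$, and $s_v$ the number of free slots lying on $v$. The Fano condition becomes
\begin{equation}\label{eq:room}
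r_v\ge 3+f_v+s_v.
\end{equation}

\subsection{Existence of even families}\label{ss:existence}

\begin{prop}\label{prop:existence}
A Fano system satisfying $(**)$ admits an even family of positive defect.
\end{prop}

\begin{proof}
\emph{First step: the general construction.} Call a factor \emph{bare} if it is long and $s_v=0$. If $v$ is bare, then $j(v)$ has total degree at least $3$, has only two core slots, and has no foot. Hence it contains a free slot. We \emph{mark} one such slot for each bare factor. Let $c_v\le s_v$ be the number of marked slots lying on $v$.

Call a factor \emph{ordinary} if it is neither shared nor bare. By Lemma \ref{lem:feet}, we have $s_v\ge1$ for every ordinary factor. Hence we can choose integers $e_v$, with $0\le e_v\le\min(2,s_v)$ and $e_v=0$ if $v$ is not ordinary, such that
\[ r'_v:=r_v-f_v-c_v-e_v \]
is even for every ordinary $v$. By \eqref{eq:room} we have $r'_v\ge3-e_v$. Thus $r'_v\ge2$ if $v$ is ordinary, and $r'_v\ge3$ otherwise. On each factor $v$, assign the value $\epsilon=1$ to $e_v$ of the free slots, and the value $\epsilon=0$ to the others.

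Let $\calS'$ be the system with the same factors as $\calS$, with the integers $r'_v$, and with the following equations:
\begin{itemize}
\item one quadric on each ordinary factor;
\item two quadrics on each bare factor;
\item for each equation $j$ chosen by shared factors, one equation which has degree $2$ in the factors $v$ with $j(v)=j$, and degree $0$ in the other factors.
\end{itemize}
This is a disjoint union of systems as in Lemma \ref{lem:basic}. So it admits an even family, of positive defect if there is a shared factor.

We recover $\calS$ from $\calS'$ by the moves of Lemma \ref{lem:moves}. First, for each link, apply (H) on the factor where its foot lies. Next, for each bare factor $v$, apply (C) to the two quadrics on $v$, taking for $u$ the factor where the marked slot of $j(v)$ lies, and using the value of $\epsilon$ assigned to this slot. Finally, for each unmarked free slot, apply (M) to its equation and its factor, with its value of $\epsilon$. These moves restore all the multidegrees, and they increase $r'_v$ by $f_v+c_v+e_v$.

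Hence $\calS$ admits an even family whose defect is at least $\sum_ve_v$, and is positive if some factor is shared. If $v$ is ordinary and $s_v\ge2$, one of the values $e_v=1$, $e_v=2$ has the required parity. We may therefore assume from now on that no factor is shared, and that $s_v\le1$ for all $v$.

\emph{Second step: the remaining systems are cycles.} At least two non-core slots lie on a short factor, and at most one of them is free. So each short factor carries a foot, and there are at least as many links as short factors. Counting the free slots equation by equation, we find
\begin{align*}
|V|\ \ge\ \sum_vs_v\ &=\sum_{j\text{ link}}(|d_j|-1)+\sum_{v\text{ long}}(|d_{j(v)}|-2)\\
&\ge\ \#\{\text{short factors}\}+\#\{\text{long factors}\}\ =\ |V|.
\end{align*}
All these inequalities are thus equalities. This means that $s_v=1$ for all $v$, that all links have total degree $2$, that $|d_{j(v)}|=3$ if $v$ is long, and that $f_v$ is $1$ for short factors and $0$ for long ones.

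In particular all factors are ordinary, and $c_v=0$. If $r_v-f_v$ is odd for some $v$, then $e_v=1$, and the first step applies. So we may assume, using \eqref{eq:room}, that
\begin{equation}\label{eq:even}
r_v-f_v\text{ is even and at least }4,\text{ for all }v.
\end{equation}

Let $o(v)$ be the link whose foot lies on $v$ if $v$ is short, and the equation $j(v)$ if $v$ is long. The equation $o(v)$ has exactly one free slot; let $\varphi(v)$ be the factor on which it lies. Every free slot arises in this way, so $\varphi$ is a permutation of $V$. The equation $o(v)$ involves only $v$ and $\varphi(v)$, and the other equations of $\calS$ are the quadrics on the short factors. As $\calS$ is connected and $|V|\ge2$, the permutation $\varphi$ has no fixed point.

\emph{Third step: the case of a cycle.} Fix a factor $v$, and let $u=\varphi(v)\ne v$. We modify the construction of the first step, so as to obtain $o(v)$ from the move (C) with $\epsilon=1$. Set
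\[ r'_u=r_u-f_u-2,\qquad r'_w=r_w-f_w\quad(w\ne u,v). \]
By \eqref{eq:even} these integers are even and at least $2$. We start with one quadric on each factor other than $v$.

Assume first that $v$ is long. On $v$ we take $r'_v=r_v$ and two quadrics. We apply (H) once for each link. Then we apply (C) to the two quadrics on $v$, with the factor $u$ and $\epsilon=1$. Finally we apply (M) with $\epsilon=0$ for each free slot not lying on $u$.

Assume now that $v$ is short. On $v$ we take one quadric and $r'_v=r_v-3$, which is even and at least $2$ by \eqref{eq:even}. We apply (H) twice on $v$, and once for each link other than $o(v)$. Then we apply (C) to the two hyperplanes on $v$, with the factor $u$ and $\epsilon=1$. Finally we apply (M) for each free slot not lying on $u$, with $\epsilon=1$ for the one which lies on $v$, and $\epsilon=0$ for the others.

In both cases the initial system admits an even family by Lemma \ref{lem:basic}, the final system is $\calS$, and the move (C) has increased the defect.
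\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $X$ be a smooth complete intersection of divisors $D_1,\dots,D_k$ in a product of projective spaces $P$, and assume that $-K_P-\sum_jD_j$ is ample. If $h^{p,q}(X)=0$ for all $p\ne q$, then $X$ is rational.
\end{thm}

\begin{proof}
We have to show that a Hodge--Tate Fano system $\calS$ is rational. We argue by induction on $\sum_vr_v$, the case where $V$ is empty being trivial.

If some equation is a hyperplane on a factor $v$, we delete it and decrease $r_v$ by $1$. This gives a Fano system with the same smooth members, and we conclude by induction. So we can assume that all equations have total degree at least $2$.

If $\calS$ is not connected, its members are products of members of proper subsystems. These subsystems are Hodge--Tate by Lemma \ref{lem:sub}, hence rational by induction.

If there is only one factor, then by \cite{Ra} the variety $X$ is a projective space, a quadric, a cubic surface, or an intersection of two quadrics of even dimension. All of these are rational.

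If some factor $v$ is removable, then $\calS_{V\smallsetminus\{v\}}$ is Hodge--Tate by Lemma \ref{lem:sub}, hence rational by induction. By Lemma \ref{lem:remove}, $\calS$ is rational.

In the remaining case $\calS$ satisfies $(**)$. By Propositions \ref{prop:existence} and \ref{prop:criterion} it is not Hodge--Tate, a contradiction.
\end{proof}

\begin{remark}
The proof describes the birational structure of a general $X$. It is obtained from a product of cubic surfaces and even-dimensional intersections of two quadrics by a sequence of fibrations, whose generic fibers are projective spaces or quadrics with a rational point.
\end{remark}

\section{Applications and an example}

In this section we return to the questions of the introduction, and we show that the ampleness assumption in Theorem \ref{thm:main} is needed.

\subsection{Exceptional collections and quantum cohomology}

\begin{cor}
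Let $X$ be a smooth complete intersection of divisors $D_1,\dots,D_k$ in a product of projective spaces $P$, with $-K_P-\sum_jD_j$ ample. Then $X$ is rational in each of the following cases:

{\rm (i)} $D^b(X)$ has a full exceptional collection;

{\rm (ii)} the big quantum cohomology of $X$ is generically semisimple.
\end{cor}

\begin{proof}
In case (i), additivity of Hochschild homology (\cite{Ku}) shows that $HH_*(X)$ is concentrated in degree $0$. By the Hochschild--Kostant--Rosenberg isomorphism, $X$ is Hodge--Tate. In case (ii), $X$ is Hodge--Tate by the theorem of Hertling, Manin and Teleman (\cite{HMT}). Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{A fiber product of three conic bundles}

From now on $X\subset(\PP^2)^4$ is a general complete intersection of multidegrees $(1,2,0,0)$, $(1,0,2,0)$ and $(1,0,0,2)$. In other words, $X$ is the fiber product over $\PP^2$ of three conic bundles $\pi_i:C_i\to\PP^2$, each of which is given by a general net of conics. Its anticanonical bundle is $\calO(0,1,1,1)$, which is nef, and $(-K_X)^5=180$. Hence $X$ is a weak Fano fivefold.

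\begin{lem}\label{lem:HT}
The fivefold $X$ is Hodge--Tate.
\end{lem}

\begin{proof}
The discriminant $\Delta_i$ of $\pi_i$ is a smooth cubic curve, over which the fibers are pairs of distinct lines. The three cubics meet pairwise in finite sets, and have no common point. We have $R^0\pi_{i*}\Q=\Q$, $R^1\pi_{i*}\Q=0$, and an exact sequence
\[ 0\to\Q(-1)\to R^2\pi_{i*}\Q\to\calL_i(-1)\to0, \]
where $\calL_i$ is the rank one local system on $\Delta_i$ attached to the double cover parametrizing the lines. The other projection makes $C_i$ a $\PP^1$-bundle over $\PP^2$, so $b_2(C_i)=2$. By the Leray spectral sequence $\calL_i$ has no global sections. It is thus a non-trivial rank one local system on an elliptic curve, and has no cohomology at all.

Let $\pi:X\to\PP^2$ be the projection. By the K\"unneth formula, each $R^q\pi_*\Q$ is an iterated extension of Tate twists of the sheaves $\Q$, $\calL_i$, and $\calL_i\otimes\calL_j$ for $i\ne j$. The last ones have finite support. So all the terms $H^p(\PP^2,R^q\pi_*\Q)$ are mixed Tate. We conclude using the compatibility of the Leray spectral sequence with mixed Hodge structures (\cite{Ar}).
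\end{proof}

\subsection{A special fiber}

Let $x_1,x_2,x_3$ be coordinates on the base, and let $K=\C(\PP^2)$. For $\{i,j,k\}=\{1,2,3\}$ we set $\ell_i=x_j+x_k-x_i$. Let $X_0$ be the fiber product of the three conic bundles
\[ x_ja_i^2+x_kb_i^2+\ell_ic_i^2=0,\qquad (a_i:b_i:c_i)\in\PP^2. \]
The three coefficients of each equation have no common zero. Hence $X_0$ is flat over $\PP^2$, and is an integral complete intersection with the same multidegrees as $X$. It is smooth over the complement of the six lines $x_i=0$, $\ell_i=0$.

Consider the quaternion classes
\[ \alpha_i=(x_j/\ell_i,\,x_k/\ell_i),\qquad \beta=(x_1/x_3,\,x_2/x_3) \]
in $\Br(K)$. The $\alpha_i$ are the classes of the three generic conics. The class $\beta$ is that of the conic with coefficients $x_1,x_2,x_3$, hence it is invariant under permutations of the coordinates. We refer to \cite{GS} for the standard facts on Brauer groups used below.

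\begin{lem}\label{lem:brauer}
Let $\widetilde X_0\to X_0$ be a resolution of singularities. The image of $\beta$ in $\Br(\C(X_0))$ is non-zero and unramified. It restricts to zero at the generic point of every prime divisor of $\widetilde X_0$ which does not dominate $\PP^2$.
\end{lem}

\begin{proof}
By Amitsur's theorem, applied three times, the kernel of $\Br(K)\to\Br(\C(X_0))$ is generated by $\alpha_1,\alpha_2,\alpha_3$. Along the line $\ell_i=0$ the class $\alpha_i$ has the non-trivial residue $x_j/x_k$, whereas $\beta$, $\alpha_j$ and $\alpha_k$ are unramified. As $\beta\neq0$, it does not belong to this kernel.

Let $E$ be a prime divisor of $\widetilde X_0$. If $E$ dominates $\PP^2$, then $K$ is contained in the local ring of $E$, so $\beta$ is unramified along $E$. Assume that $E$ does not dominate $\PP^2$, and let $F$ be the completion of $\C(X_0)$ along $E$. It suffices to prove that $\beta$ vanishes in $\Br(F)$. Note that the $\alpha_i$ do.

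\emph{Case where $E$ maps to a point.} Every function in $K$ which is regular and non-zero at this point is a square in $F$, by Hensel's lemma. If two coordinates, say $x_2$ and $x_3$, are non-zero at the point, then $x_2/x_3$ is a square, so $\beta=0$ in $\Br(F)$. Otherwise we can assume that $x_1=x_2=0$ at the point. Then $\ell_3/x_3$ is a square, so $\beta=\alpha_3=0$ in $\Br(F)$.

\emph{Case where $E$ maps onto a curve $\Gamma$.} The completion $K_\Gamma$ of $K$ along $\Gamma$ embeds in $F$. By Tsen's theorem, a class in $\Br(K_\Gamma)$ is determined by its residue. If $\Gamma$ is not a coordinate line, the residue of $\beta$ is trivial. Otherwise we can assume that $\Gamma$ is the line $x_1=0$. The residues of $\beta$, $\alpha_3$ and $\alpha_2$ are then
\[ x_2/x_3,\qquad x_2/\ell_3,\qquad x_3/\ell_2. \]
On this line we have $\ell_2=-\ell_3$. Hence $\beta=\alpha_2+\alpha_3$ in $\Br(K_\Gamma)$, and again $\beta=0$ in $\Br(F)$.
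\end{proof}

\subsection{Stable irrationality}

We use the following form of the specialization method (\cite[Proposition 26]{Sc}). Let $X_0$ be an integral complex member of a flat projective family, over an irreducible base, whose general member is smooth. Let $\tau:\widetilde X_0\to X_0$ be a resolution which is an isomorphism over a dense open subset $U$, and such that the irreducible components of $\widetilde X_0\smallsetminus\tau^{-1}(U)$ are smooth. Assume that some non-zero unramified class in $H^2(\C(X_0),\Z/2)$ restricts to zero at the generic point of each of these components. Then the very general member of the family admits no integral decomposition of the diagonal, hence is not stably rational.

\begin{thm}\label{thm:fivefold}
The very general complete intersection of multidegrees $(1,2,0,0)$, $(1,0,2,0)$, $(1,0,0,2)$ in $(\PP^2)^4$ is a Hodge--Tate weak Fano fivefold which is not stably rational.
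\end{thm}

\begin{proof}
By Lemma \ref{lem:HT}, only the last claim remains to be proved. Let $U\subset X_0$ be the preimage of the complement of the six lines. Choose a resolution $\tau$ which is an isomorphism over $U$, and such that the complement of $\tau^{-1}(U)$ is a simple normal crossing divisor. No component of this divisor dominates $\PP^2$. By Lemma \ref{lem:brauer}, the class $\beta$ satisfies the assumptions above.
\end{proof}

\end{document}
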